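\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{scholium}[theorem]{Scholium}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cov}{C^*_{\mathrm{cov}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
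\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\Tr}{\Tt_{\mathrm{red}}}
\begin{document}

\title[Faithful representations and discrete product systems]
{Faithful representations of the Toeplitz algebras \\
of arbitrary discrete product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the faithful representations of the reduced Toeplitz
algebra of an arbitrary product system of $C^*$-correspondences over a
cancellative monoid, or over a left-cancellative monoid without
nontrivial units. No gauge coaction, compact alignment, or compactness
of the left actions is assumed. It follows that Fowler's criterion for
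faithfulness, proved for free products of totally-ordered amenable
groups, is valid for compactly-aligned product systems over every
quasi-lattice ordered group, subject only to an amenability condition
which cannot be omitted. For monoids without nontrivial units we also
decide exactly when the reduced algebra of a product system of Hilbert
spaces is simple, and show that it is then purely infinite.
\end{abstract}
\maketitle

\section*{Introduction}

Uniqueness theorems for $C^*$-algebras generated by isometries come in
two kinds. In Coburn's theorem \cite{coburn}, and in its extension by
Laca and Raeburn \cite{lacarae} to Nica's quasi-lattice ordered groups
\cite{nica}, a representation is faithful when the ranges of the
isometries leave some room in the Hilbert space. In Cuntz's theorem on
$\Oo_\infty$ \cite{cun}, and in Dinh's theorem on product systems over
dense subsemigroups of the half-line \cite{dinh}, no room is needed:
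every nonzero representation is faithful. Both kinds of algebra are
among those which Fowler and Raeburn \cite{fowrae} attached to a
product system $E$ of Hilbert spaces over a quasi-lattice ordered group
$(G,P)$.

Fowler found a criterion which accounts for both kinds of behaviour.
For a covariant representation $\phi$ of $E$, let $\rho^\phi_s(1)$ be
the projection onto the closed span of the ranges of the operators in
$\phi(E_s)$. By \cite[Theorem~2.3]{fowler}, if $(G,P)$ is a free product
of totally-ordered amenable groups, then $\phi$ gives a faithful
representation of the universal algebra $\cov(P,E)$ if and only if
\begin{equation}\label{eq:fowler}\tag{$*$}
\prod_{k=1}^n\bigl(1-\rho^\phi_{s_k}(1)\bigr)\ne0
\quad\text{whenever $s_k\ne e$ and $\dim E_{s_k}<\infty$ for all $k$.}
\end{equation}
The proof requires that elements with a common upper bound be
comparable, and so does not apply even to $P=\NN^2$.

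Later work has treated product systems of $C^*$-correspondences over a
coefficient algebra $A$. For compactly-aligned systems, Fowler
\cite[Theorem~7.2]{fowbim}, Fletcher \cite{fletcher}, and Kwa\'sniewski
and Larsen \cite[Theorem~2.19]{kl2} proved that it is sufficient for $A$
to act faithfully on the range of \emph{every} product of the kind
appearing in \eqref{eq:fowler}. The last of these results allows right
LCM monoids whose units act aperiodically. This condition is necessary
when $A$ acts by compact operators, but already for $\Oo_\infty$ it is
not. Kwa\'sniewski and Larsen suggested that uniqueness should instead
be governed by the condition which characterizes faithfulness on the
core \cite[\S1]{kl1}, and for $P=\NN$ this was proved by Carlsen,
Kwa\'sniewski and Ortega \cite{cko}. For general submonoids of groups,
the faithful representations were characterized by Li
\cite[Corollary~5.7.3]{cely} and by Laca and Sehnem \cite[\S5]{lacaseh}
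when the product system is trivial.

Here we give a necessary and sufficient condition for an arbitrary
product system. Our main result, Theorem~\ref{theorem:main},
characterizes the faithful representations of the algebra $\Tr$
generated by the Fock representation. It is simplest when $P$ is
left-cancellative and has no nontrivial units: then every nonzero ideal
of $\Tr$ contains a nonzero operator which acts as a fixed $a\in A$ on
the fibers outside some finite union of proper constructible right
ideals, and as zero on the rest. For a cancellative monoid with units
the criterion becomes a norm inequality, and no aperiodicity is needed.
Theorem~\ref{theorem:lcm} makes the criterion explicit for right LCM
monoids. For a compactly-aligned system it says that the condition of
\cite{fowbim,fletcher,kl2} becomes necessary, and remains sufficient,
once it is imposed only on those $a\in A$ which act compactly on the
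fibers in question.

In Section~\ref{section:hilbert} we return to Hilbert spaces.
Theorem~\ref{theorem:hilbert} extends \eqref{eq:fowler} unchanged to
compactly-aligned systems over all quasi-lattice ordered groups, and
shows what must replace finite-dimensionality when compact alignment
fails. Corollary~\ref{cor:simple} characterizes simplicity. Two
restrictions remain, and neither can be deleted. To pass from $\Tr$ to
the universal algebra one needs amenability, even for total orders
(Example~\ref{example:amenable}). And if a nontrivial unit fixes an
element of $P$, which is possible only when right cancellation fails,
then the explicit criterion can be false (Example~\ref{example:units});
for such monoids we obtain only the reduction in
Theorem~\ref{theorem:main}(1).

Our proof uses no aperiodic sequences, and never implements the gauge
expectation spatially. We bound a compression of a given positive
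element from below by a finite sum which is as short as possible, and
observe that a further compression would shorten the sum unless it has
a very special form (Proposition~\ref{prop:key}). This induction is
modelled on B.~H.~Neumann's proof that cosets of infinite index can be
discarded from a finite covering of a group \cite{neumann}.

\section{Discrete product systems and covariance}

Throughout, $P$ is a left-cancellative monoid with identity $e$ and
group of units $P^*$. We say that $P^*$ \emph{acts freely} if $ur\ne r$
for all $r\in P$ and $u\in P^*\setminus\{e\}$. This holds if $P$ is
cancellative, and also if $P^*=\{e\}$.

A \emph{product system} over $P$ with coefficients in a $C^*$-algebra
$A$ is a semigroup $X=\bigsqcup_{s\in P}X_s$ of $C^*$-correspondences
over $A$ such that $X_e=A$, multiplication by $X_e$ gives the module
actions, and multiplication induces isomorphisms
$X_s\otimes_AX_t\cong X_{st}$ for $s\ne e$ \cite{fowbim}. Inner products
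are linear in the second variable, and $\varphi_s:A\to\Ll(X_s)$ denotes
the left action. A \emph{representation} of $X$ in a $C^*$-algebra is a
multiplicative map $\psi$ which is linear on each fiber, is a
${}^*$-homomorphism on $A$, and satisfies
$\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ for $x,y\in X_s$.

The \emph{Fock representation} $l$ acts on the Hilbert module
$\Ff=\bigoplus_sX_s$ by $l(x)y=xy$. For $S\subseteq P$ we write $Q_S$
for the projection of $\Ff$ onto $\bigoplus_{s\in S}X_s$. Let $\Tt$ be
the $C^*$-algebra which is universal for representations of $X$. Since
$l$ is isometric on each fiber, we may regard the fibers as closed
subspaces of $\Tt$. We use the same letter for a representation and for
its extension to $\Tt$, and we put $\Tr:=l(\Tt)$.

\begin{definition}
A representation $\psi$ \emph{dominates} $l$ if
$\ker\psi\subseteq\ker l$; that is, if there is a homomorphism of
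$\psi(\Tt)$ onto $\Tr$ which takes $\psi(x)$ to $l(x)$ for all $x\in X$.
\end{definition}

Thus a representation $\pi$ of $\Tr$ is faithful precisely when
$\pi\circ l$ dominates $l$.

In general $\Tt$ has no Wick ordering, so we keep track of arbitrary
words in the generators. Let $\Ii$ be the inverse semigroup of partial
bijections of $P$ generated by the maps $\lambda_s:r\mapsto sr$,
together with the empty map. The domain of each $h\in\Ii$ is a right
ideal, and $h(rt)=h(r)t$ for $r\in\dom h$. These domains are Li's
\emph{constructible} right ideals \cite{li}, and the idempotents of
$\Ii$ are the identity maps $\id_Y$ of the constructible ideals $Y$.

For $x\in X_s$, give the letter $x$ the \emph{type} $\lambda_s$ and the
letter $x^*$ the type $\lambda_s^{-1}$. The type of a word is the
composition of the types of its letters. Let $W_h\subseteq\Tt$ be the
closed span of the words of type $h$, and put $K_Y:=W_{\id_Y}$. Then
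$W_hW_{h'}\subseteq W_{hh'}$ and $W_h^*=W_{h^{-1}}$, and the spaces
$W_h$ span a dense subspace of $\Tt$. In particular each $K_Y$ is a
$C^*$-algebra, $K_YK_{Y'}\subseteq K_{Y\cap Y'}$, and
\begin{equation}\label{eq:compress}
y^*K_Yy\subseteq K_{r^{-1}Y}\quad\text{for $y\in X_r$, where }
r^{-1}Y:=\{t:rt\in Y\}.
\end{equation}
For submonoids of groups the $K_Y$ are essentially the cores studied in
\cite{kak,kakpar}.

\begin{lemma}\label{lemma:words}
Let $h\in\Ii$, $w\in W_h$ and $z\in X_r$.

\textup{(1)} If $r\notin\dom h$, then $l(w)z=0$. If $r\in\dom h$, then
$l(w)z$ belongs to $X_{h(r)}$ and equals the product $wz$ formed in
$\Tt$.

\textup{(2)} If $e\in\dom h$, then $h=\lambda_{h(e)}$ and
$W_h=X_{h(e)}$. In particular $K_P=A$, and $X_u^*=X_{u^{-1}}$ for
$u\in P^*$.

\textup{(3)} The formula $\Phi(b):=Q_el(b)Q_e$ defines a positive
contractive $A$-bimodule map $\Phi:\Tt\to A$. It is the identity on $A$,
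vanishes on $W_h$ for $h\ne\id_P$, and satisfies
$\Phi(z^*bz)=\langle z,l(b)z\rangle$.
\end{lemma}

\begin{proof}
(1) By linearity, continuity and induction we may take $w$ to be a
letter. The only case which is not immediate is $w=x^*$ with $x\in X_s$,
$s\ne e$ and $r=st$. There we may take $z=x'y$ with $x'\in X_s$ and
$y\in X_t$, and both $l(w)z$ and $wz$ equal $\langle x,x'\rangle y$.

(2) We have $h(t)=h(e)t$ for every $t$. Let $w$ be a word of type $h$,
and let $(a_i)$ be an approximate identity for $A$. By (1),
$wa_i\in X_{h(e)}$, so it is enough to see that $wa_i\to w$. This is
clear if the last letter of $w$ lies in $X$. Otherwise the last letter
is $x^*$, where $x\in X_u$ and $u$ is a unit. Then $a_ix\to x$, because
$X_u=\clsp X_uX_{u^{-1}}X_u=\clsp AX_u$.

(3) By (1), $Q_el(w)Q_e=0$ unless $h(e)=e$. In that case $w\in A$ by
(2), and $Q_el(w)Q_e$ is multiplication by $w$ on $X_e=A$. The last
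formula holds because $l(z)a=za$ for $a\in A$.
\end{proof}

The \emph{core} $\Dd$ is the closed span of the algebras $K_Y$. It is a
$C^*$-algebra, and $l(\Dd)$ leaves every fiber invariant. We write
$\widetilde\Dd$ for the $C^*$-algebra generated by $\Dd$ and the fibers
$X_u$ with $u\in P^*$; thus $\widetilde\Dd=\Dd$ when $P^*=\{e\}$.
Following \cite{kak}, we call $\psi$ \emph{Fock covariant} if it
vanishes on $\Dd\cap\ker l$. Every representation which factors through
$\Tr$ has this property.

Suppose now that $P$ is \emph{right LCM}, meaning that the intersection
of two principal right ideals is principal or empty. Then every
nonempty constructible ideal is principal, and every nonempty $h\in\Ii$
has the form $\lambda_s\lambda_t^{-1}$. Let $\psi$ be a representation
on a Hilbert space $\Hh$. For a constructible ideal $Y\ne P$, let $L_Y$
be the projection onto the closed span of the subspaces $\psi(X_r)\Hh$
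with $r\in Y$. Put $L_P:=1$ and $L_s:=L_{sP}$. If $s\notin P^*$, then
$L_s$ has range $\clsp\psi(X_s)\Hh$. We call $\psi$ \emph{Nica
covariant} if
\[
L_YL_{Y'}=L_{Y\cap Y'}\qquad\text{for all constructible $Y$ and $Y'$.}
\]
By inducing a faithful representation of $A$ we may regard $l$ as acting
on Hilbert space. It is then Nica covariant, with $L_Y$ corresponding to
$Q_Y$.

\begin{lemma}\label{lemma:nica}
Suppose $P$ is right LCM and $\psi$ is Nica covariant. Then $\psi(A)$
commutes with every $L_Y$, and $\psi(w)=\psi(w)L_{\dom h}$ for
$w\in W_h$.
\end{lemma}

\begin{proof}
Let $x\in X_s$. We claim that $\psi(x)L_Y=L_{sY}\psi(x)$. This is clear
for $Y=P$. If $Y\ne P$, then $sY\ne P$; moreover $\psi(x)$ maps the
range of $L_Y$ into that of $L_{sY}$, and by Lemma~\ref{lemma:words}(1)
$\psi(x)^*$ maps the range of $L_{sY}$ into that of $L_Y$. This proves
the claim, and $s=e$ gives the first assertion. Using covariance we get
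\[
L_Y\psi(x)^*=\psi(x)^*L_{sY},\qquad
L_Y\psi(x)=L_{Y\cap sP}\psi(x)=\psi(x)L_{s^{-1}Y}.
\]
By induction, $L_Y\psi(w)=\psi(w)L_{h^{-1}(Y)}$ for every word $w$ of
type $h$. Now take $Y=P$.
\end{proof}

Still assuming that $P$ is right LCM, define
\[
\Cc_s:=\{l(k)|_{X_s}:k\in K_{sP}\},\qquad J_s:=\varphi_s^{-1}(\Cc_s).
\]
Then $\Cc_s$ is a $C^*$-subalgebra of $\Ll(X_s)$ which contains
$\Kk(X_s)$. It is an ideal in $\varphi_s(A)+\Cc_s$, so $J_s$ is an ideal
of $A$. Recall that $X$ is \emph{compactly aligned} if
$(S\otimes1)(T\otimes1)\in\Kk(X_r)$ whenever $S\in\Kk(X_s)$,
$T\in\Kk(X_t)$ and $sP\cap tP=rP$. For such systems our notion of Nica
covariance is the usual one; see \cite[Proposition~5.6]{fowbim} and
\cite{kl2}.

\begin{lemma}\label{lemma:aligned}
If $X$ is compactly aligned, then $\Cc_s=\Kk(X_s)$ for every
$s\notin P^*$.
\end{lemma}

\begin{proof}
We use the Wick ordering of \cite{fowbim,kl2}: if $pP\cap qP=rP$, then
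\[
l(X_p)^*l(X_q)\subseteq\clsp l(X_{p^{-1}r})l(X_{q^{-1}r})^*.
\]
(Factor each vector as a compact operator applied to a vector, and
multiply the two compact operators in $\Kk(X_r)$.) By induction, the
image of a word of nonempty type $h$ lies in $\clsp l(X_p)l(X_q)^*$ for
some $p,q$ with $h=\lambda_p\lambda_q^{-1}$. If $h=\id_{sP}$, then
$p=q=su$ for some unit $u$. Since $X_uX_u^*\subseteq A$, the image lies
in $\clsp l(X_s)l(X_s)^*$, and so is compact on $X_s$.
\end{proof}

We finish this section with conditions under which covariant
representations factor through $\Tr$. The positive cone $P$ of a
quasi-lattice ordered group $(G,P)$ is a right LCM monoid with
$P^*=\{e\}$, and $sP\cap tP=(s\vee t)P$ when $s\vee t<\infty$. Call
$(G,P)$ \emph{controlled} if there is a homomorphism
$\theta:(G,P)\to(\Gg,\Pp)$ of quasi-lattice ordered groups such that
$\Gg$ is amenable and, for $s,t\in P$ with $s\vee t<\infty$,
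\[
\theta(s\vee t)=\theta(s)\vee\theta(t),\qquad
\theta(s)=\theta(t)\Rightarrow s=t.
\]
This is the amenability hypothesis of \cite[\S2]{fowler}. It holds if
$G$ is amenable, and for free products of amenable quasi-lattice ordered
groups \cite[Proposition~4.3]{lacarae}.

The first case of the next Proposition is known (see \cite{kak}), and so
is the second for compactly-aligned systems \cite{fowbim,kl1}. The
argument goes back to \cite{lacarae}; we include it because we do not
assume compact alignment.

\begin{prop}\label{prop:amenable}
We have $\ker l\subseteq\ker\psi$ in each of the following cases:

\textup{(1)} $P$ embeds in an amenable group and $\psi$ is Fock
covariant;

\textup{(2)} $(G,P)$ is controlled and $\psi$ is Nica covariant.
\end{prop}

\begin{proof}
Let $\theta:P\to\Gg$ be the embedding in case (1), and the controlling
map in case (2). Give $x\in X_s$ degree $\theta(s)$ and $x^*$ degree
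$\theta(s)^{-1}$, and let $\Tt_g$ be the closed span of the words of
degree $g$. Compression to the block diagonal determined by the
projections $Q_{\theta^{-1}(g)}$ is a contraction on $\Tr$ which fixes
$l(\Tt_e)$ and annihilates the other $l(\Tt_g)$. A $C^*$-algebra graded
in this way by an amenable group is universal for representations of the
associated Fell bundle \cite[Theorems~3.3 and~4.7]{exel}. If $\psi$
vanishes on $\Tt_e\cap\ker l$, then the $C^*$-identity gives
$\norm{\psi(b)}\le\norm{l(b)}$ on each $\Tt_g$, so $\psi$ represents
that bundle. It therefore suffices to prove this vanishing. In case (1)
it is immediate, since $\Tt_e\subseteq\Dd$.

In case (2), both $\psi$ and $l$ vanish on the ideal $K_\emptyset$ by
Lemma~\ref{lemma:nica}. For $\gamma\in\Pp$, let $B_\gamma$ be the closed
span of $K_\emptyset$ and the spaces $W_{\lambda_s\lambda_t^{-1}}$ with
$\theta(s)=\theta(t)=\gamma$, and put $B_\infty:=K_\emptyset$. Since
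$\theta$ preserves least upper bounds,
$B_\gamma B_{\gamma'}\subseteq B_{\gamma\vee\gamma'}$. The sum of a
$C^*$-subalgebra and a closed ideal is closed, so by induction
$\sum_{\gamma\in\Gamma}B_\gamma$ is a $C^*$-algebra whenever $\Gamma$ is
finite and closed under $\vee$. These algebras form a directed family,
and the closure of their union contains $\Tt_e$. Hence it is enough to
show that $\psi(b)=0$ when $b=\sum_{\gamma\in\Gamma}b_\gamma$ lies in
$\ker l$, with $\Gamma\subseteq\Pp$ finite and $b_\gamma\in B_\gamma$.

Let $\gamma$ be minimal in $\Gamma$, and let $z\in X_t$ with
$\theta(t)=\gamma$. Minimality gives $l(b_{\gamma'})z=0$ for
$\gamma'\ne\gamma$, so $l(b_\gamma)z=0$. If $\gamma=e$, then
$B_\gamma=A+K_\emptyset$, and it follows that $b_\gamma\in K_\emptyset$.
Suppose $\gamma\ne e$. Distinct elements of $P$ with image $\gamma$
generate disjoint right ideals, so
$z^*B_\gamma z\subseteq A+K_\emptyset$, and on this algebra
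$\psi=\psi\circ\Phi$. Thus
\[
\psi(z^*b_\gamma^*b_\gamma z)
=\psi\bigl(\langle l(b_\gamma)z,l(b_\gamma)z\rangle\bigr)=0.
\]
So $\psi(b_\gamma)L_t=0$ whenever $\theta(t)=\gamma$, and
Lemma~\ref{lemma:nica} gives $\psi(b_\gamma)=0$. The same argument gives
$l(b_\gamma)=0$. We may therefore delete $b_\gamma$ and use induction on
$\abs\Gamma$.
\end{proof}

\section{Faithful representations}\label{section:faithful}

Let $\Zz$ be the collection of all finite unions of proper constructible
right ideals of $P$. No member of $\Zz$ contains $e$. For $Z\in\Zz$,
\[
I_Z:=\{a\in A: l(a)Q_{P\setminus Z}\in l(\Dd)\}
\]
is an ideal of $A$. We call the elements $l(a)Q_{P\setminus Z}$ with
$a\in I_Z$ \emph{gap operators}.

A Fock-covariant representation $\psi$ on $\Hh$ induces a representation
of $l(\Dd)$. Composing with $a\mapsto l(a)Q_{P\setminus Z}$ gives a
representation $\psi_Z$ of $I_Z$. Let $R_Z$ be the projection onto its
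essential subspace. Since $\psi(a')\psi_Z(a)=\psi_Z(a'a)$, we have
\begin{equation}\label{eq:RZ}
\psi_Z(a)=\psi(a)R_Z=R_Z\psi(a)\qquad\text{for $a\in I_Z$.}
\end{equation}
Finally, for an ideal $I$ of $A$ we write $I[P^*]$ for the linear span
of the elements $axa'$ with $a,a'\in I$, $x\in X_u$ and $u\in P^*$. On
this space $\Phi$ picks out the coefficient at $e$, and if $P^*=\{e\}$
then $I[P^*]=I$.

\begin{theorem}\label{theorem:main}
Let $X$ be a product system over a left-cancellative monoid $P$, and let
$\psi$ be a representation of $X$ on Hilbert space.

\textup{(1)} $\psi$ dominates $l$ if and only if
$\widetilde\Dd\cap\ker\psi\subseteq\ker l$.

\textup{(2)} If $P^*$ acts freely and $\psi$ is Fock covariant, then
$\psi$ dominates $l$ if and only if
\begin{equation}\label{eq:main}
\norm{\Phi(b)}\le\norm{R_Z\psi(b)R_Z}
\qquad\text{for all $Z\in\Zz$ and $b\in I_Z[P^*]$.}
\end{equation}

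\textup{(3)} If $P^*=\{e\}$ and $\psi$ is Fock covariant, then $\psi$
dominates $l$ if and only if $\psi_Z$ is injective for every $Z\in\Zz$.
In particular, when $P^*=\{e\}$ every nonzero ideal of $\Tr$ contains a
nonzero gap operator.
\end{theorem}

When $P$ is right LCM, the criterion can be expressed one fiber at a
time. For a finite subset $F$ of $P\setminus P^*$, put
\[
J_F:=\bigcap_{s\in F}J_s,\qquad R_F:=\prod_{s\in F}(1-L_s),
\]
with $J_\emptyset=A$ and $R_\emptyset=1$. If $X$ is compactly aligned,
then by Lemma~\ref{lemma:aligned} $J_F$ consists of the elements of $A$
which act compactly on $X_s$ for every $s\in F$.

\begin{theorem}\label{theorem:lcm}
Let $X$ be a product system over a right LCM monoid $P$ on which $P^*$
acts freely. A Nica-covariant representation $\psi$ dominates $l$ if and
only if
\begin{equation}\label{eq:lcm}
\norm{\Phi(b)}\le\norm{R_F\psi(b)R_F}
\qquad\text{for all finite $F\subseteq P\setminus P^*$ and
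$b\in J_F[P^*]$.}
\end{equation}
If $P^*=\{e\}$, this says that $a\mapsto\psi(a)\prod_{s\in F}(1-L_s)$ is
injective on $J_F$ for every finite $F\subseteq P\setminus\{e\}$.
\end{theorem}

\begin{remark}
In either situation of Proposition~\ref{prop:amenable}, $\Tr$ is the
universal algebra for the covariant representations in question, and the
theorems characterize its faithful representations. When $P^*=\{e\}$,
Theorem~\ref{theorem:main}(1) says that faithfulness is decided on the
core, which confirms the suggestion of \cite{kl1} for product systems
over such monoids. For the trivial product system over a submonoid of a
group it is the theorem of Laca and Sehnem \cite[\S5]{lacaseh}. When $P$
is a group, \eqref{eq:main} is Exel's condition for a topological
grading \cite{exel}.
\end{remark}

Both theorems will follow from a statement about positive elements which
does not mention $\psi$. Below, $\re d=(d+d^*)/2$, the positive part of
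a self-adjoint element $a$ is $a_+$, and inequalities involving scalars
are read in the unitization. Call $c\in\Tt$ \emph{standard} if it is
given in the form
\begin{equation}\label{eq:standard}
c=a+\re\sum_{u\in U}x_u+\sum_{Y\in\Yy}k_Y,
\end{equation}
where $U$ is a finite subset of $P^*\setminus\{e\}$, $\Yy$ is a finite
set of proper constructible ideals, $a=a^*\in A$, $x_u\in X_u$, and
$k_Y=k_Y^*\in K_Y$. Note that $\Phi(c)=a$. We call $c$ a \emph{minorant}
of a positive element $b\in\Tt$ if $a_+\ne0$ and $c\le z^*bz$ for some
$z\in X$.

\begin{prop}\label{prop:key}
Every positive $b\in\Tt$ with $l(b)\ne0$ has a minorant
\eqref{eq:standard} such that
\begin{equation}\label{eq:negative}
\langle y,l(c)y\rangle\le0
\qquad\text{whenever $y\in X_r$ and $r\in\textstyle\bigcup\Yy$.}
\end{equation}
\end{prop}

We need two lemmas. The first produces minorants by trading off-diagonal
terms for diagonal ones. The second converts minorants into norm
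estimates.

\begin{lemma}\label{lemma:trade}
Let $b\in\Tt$ be positive, and let $d=\sum_{h\in\Sigma}w_h$, where
$\Sigma\subseteq\Ii$ is finite and $w_h\in W_h$. Suppose that for some
$z\in X$ and $\mu\ge0$,
\[
\re d\le z^*bz+\mu\qquad\text{and}\qquad\re\Phi(d)\not\le\mu.
\]
Then $b$ has a minorant \eqref{eq:standard} in which
$\lambda_u\in\Sigma$ for every $u\in U$.
\end{lemma}

\begin{proof}
Call $h\in\Sigma$ \emph{skew} if it is neither an idempotent nor of the
form $\lambda_u$ with $u\in P^*$. If $h$ is skew, then by
Lemma~\ref{lemma:words}(2) the domains of $h$ and $h^{-1}$ are not both
equal to $P$. So we can choose $v_h\in\{w_h,w_h^*\}$ such that
$v_h^*v_h\in K_Y$ for some $Y\ne P$. For $\epsilon>0$, expanding
$(\epsilon+v_h)^*(\epsilon+v_h)\ge0$ gives
\[
-\frac1{2\epsilon}v_h^*v_h\le\re w_h+\frac\epsilon2.
\]
Form $d'$ from $d$ by replacing $w_h$ with $-v_h^*v_h/(2\epsilon)$ for
each skew $h$, and put $\nu:=\mu+\abs\Sigma\epsilon/2$. Then
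$\re d'\le z^*bz+\nu$. Also $\Phi(d')=\Phi(d)$, since $\Phi$ annihilates
both the old terms and the new ones.

Choose $\epsilon$ so small that $f:=(\re\Phi(d)-\nu)_+$ is nonzero. It
belongs to $A$ because $\nu\ge0$. Put $c:=f(\re d'-\nu)f$. Since
$fW_hf\subseteq W_h$, Lemma~\ref{lemma:words}(2) shows that $c$ is
standard, and that each $u\in U$ satisfies $\lambda_u\in\Sigma$. Finally
$\Phi(c)=f^3$ and $c\le(zf)^*b(zf)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $l(b)$ is positive and nonzero, there exists $z\in X$ such that
$\Phi(z^*bz)=\langle z,l(b)z\rangle\ne0$. Let
$\mu:=\norm{\Phi(z^*bz)}/3$, and choose a finite sum of words $d$ with
$\norm{d-z^*bz}\le\mu$. Then Lemma~\ref{lemma:trade} applies, so $b$ has
minorants. Choose one for which the pair $(\abs U,\abs\Yy)$ is
lexicographically least, and fix $z\in X$ with $c\le z^*bz$.

Suppose \eqref{eq:negative} fails for some $y\in X_r$ with
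$r\in Y_0\in\Yy$. Put
\[
d:=y^*ay+\sum_{u\in U}y^*x_uy+\sum_{Y\in\Yy}y^*k_Yy.
\]
Then
\[
\re d=y^*cy\le(zy)^*b(zy)
\qquad\text{and}\qquad
\re\Phi(d)=\langle y,l(c)y\rangle\not\le0.
\]
By \eqref{eq:compress}, $y^*k_Yy\in K_{r^{-1}Y}$. As $r^{-1}Y_0=P$, the
term $y^*k_{Y_0}y$ lies in $A$. The term $y^*x_uy$ lies in $W_{h_u}$,
where $h_u:=\lambda_r^{-1}\lambda_u\lambda_r$.

If every $h_u$ has the form $\lambda_v$ with $v\in P^*$, then collecting
terms exhibits $y^*cy$ as a minorant of $b$ with at most $\abs U$ units
and at most $\abs\Yy-1$ ideals. If some $h_u$ is not of this form, then
fewer than $\abs U$ of the types occurring in $d$ are of the form
$\lambda_v$ with $v\in P^*\setminus\{e\}$. Lemma~\ref{lemma:trade}, with
$\mu=0$, then gives a minorant with fewer than $\abs U$ units. Both
conclusions contradict the choice of $c$.
\end{proof}

\begin{lemma}\label{lemma:estimate}
Let $\psi$ be a representation on $\Hh$, let $I$ be an ideal of $A$, and
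let $R$ be a projection on $\Hh$ which commutes with $\psi(I)$. Consider
the condition
\begin{equation}\label{eq:estimate}
\norm{\Phi(b)}\le\norm{R\psi(b)R}\qquad\text{for all $b\in I[P^*]$.}
\end{equation}

\textup{(1)} Suppose that for each $a\in I$ there exists
$\tilde a\in\Dd$ with $\Phi(\tilde a)=a$ and $\psi(\tilde a)=\psi(a)R$.
If $\psi$ dominates $l$, then \eqref{eq:estimate} holds.

\textup{(2)} Suppose there is a standard element \eqref{eq:standard}
such that $\psi(c)\le0$, $0\ne a_+\in I$, and $\psi(k_Ya_+)R=0$ for all
$Y\in\Yy$. Then \eqref{eq:estimate} fails.
\end{lemma}

\begin{proof}
(1) Given $b=\sum_ja_jx_ja_j'\in I[P^*]$, put
$\tilde b:=\sum_j\tilde a_jx_j\tilde a_j'$. Then
$\psi(\tilde b)=R\psi(b)R$. Since $l(\Dd)$ commutes with $Q_e$, we also
have $\Phi(\tilde b)=\Phi(b)$. Hence
$\norm{\Phi(b)}\le\norm{l(\tilde b)}\le\norm{\psi(\tilde b)}
=\norm{R\psi(b)R}$.

(2) Write $f:=a_+$, $m:=a+\re\sum_ux_u$ and $\mu:=\norm m$. Then
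$b:=f(m+\mu)f$ is a positive element of $I[P^*]$. By hypothesis
$R\psi(fmf)R=R\psi(fcf)R\le0$, so $0\le R\psi(b)R\le\mu\norm f^2$. On the
other hand $\Phi(b)=f^3+\mu f^2$ has norm $\norm f^3+\mu\norm f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The condition in (1) is obviously necessary. The necessity of
\eqref{eq:main} follows from \eqref{eq:RZ} and
Lemma~\ref{lemma:estimate}(1), on choosing $\tilde a\in\Dd$ with
$l(\tilde a)=l(a)Q_{P\setminus Z}$.

Suppose that $\psi$ does not dominate $l$. Choose a positive
$b\in\ker\psi$ with $l(b)\ne0$, and let $c$ be the minorant provided by
Proposition~\ref{prop:key}. Then $\psi(c)\le0$, so
$c_+\in\widetilde\Dd\cap\ker\psi$. But $l(c_+)\ne0$, because
$\Phi(c)=a\not\le0$. This proves (1).

For (2), put $Z:=\bigcup\Yy$ and $c_0:=a+\sum_Yk_Y\in\Dd$. Since $P^*$
acts freely, $\langle y,l(x_u)y\rangle=0$ for all $y\in X$ and $u\in U$.
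So \eqref{eq:negative} says that
\begin{equation}\label{eq:c0}
l(c_0)|_{X_r}\le0\qquad\text{for $r\in Z$.}
\end{equation}
For $r\notin Z$ each $l(k_Y)$ vanishes on $X_r$, and
$l(c_0)|_{X_r}=\varphi_r(a)$. Taking positive parts in each fiber gives
\begin{equation}\label{eq:gap}
l\bigl((c_0)_+\bigr)=l(a_+)Q_{P\setminus Z}.
\end{equation}
Hence $a_+\in I_Z$ and $\psi(a_+)R_Z=\psi((c_0)_+)$. Moreover
$k_Y(c_0)_+\in\Dd\cap\ker l$ for $Y\in\Yy$, so Fock covariance gives
$\psi(k_Ya_+)R_Z=0$. By Lemma~\ref{lemma:estimate}(2), \eqref{eq:main}
fails.

If $P^*=\{e\}$, then \eqref{eq:main} says that every $\psi_Z$ is
isometric. This gives the first assertion of (3). For the second, take
$\psi=\pi\circ l$, where $\pi$ is a representation of $\Tr$ whose kernel
is the given ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lcm}]
By Lemma~\ref{lemma:nica}, $R_F$ commutes with $\psi(A)$. Suppose
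$s\notin P^*$ and $a\in J_s$, and choose $k\in K_{sP}$ with
$l(k)|_{X_s}=\varphi_s(a)$. By Lemma~\ref{lemma:words}(1), $kz=az$ for
all $z\in X_s$. Hence $\psi(k)=\psi(k)L_s=\psi(a)L_s$, and so
\[
\psi(a-k)=\psi(a)(1-L_s),\qquad\Phi(a-k)=a.
\]
If $F\ne\emptyset$, each positive element of $J_F$ is a product of
$\abs F$ elements of $J_F$. Multiplying the corresponding elements
$a-k$, one for each $s\in F$, and noting that $\Phi$ is multiplicative
on $\Dd$, we obtain the hypothesis of Lemma~\ref{lemma:estimate}(1) for
$I=J_F$ and $R=R_F$. For $F=\emptyset$ take $\tilde a=a$. Thus
\eqref{eq:lcm} is necessary.

Suppose that $\psi$ does not dominate $l$, and take $c$ and $c_0$ as in
the previous proof, so that $\psi(c)\le0$ and \eqref{eq:c0} holds. Form
$F$ by choosing one generator for each maximal nonempty member of $\Yy$.
An element $s\in F$ belongs to no member of $\Yy$ other than $sP$, so
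\eqref{eq:c0} gives
\[
\varphi_s(a)+l(k_{sP})|_{X_s}\le0.
\]
The image of $\varphi_s(a)$ in $(\varphi_s(A)+\Cc_s)/\Cc_s$ is therefore
at most $0$, and hence $\varphi_s(a_+)\in\Cc_s$. Thus $a_+\in J_F$.

Every $Y\in\Yy$ is empty or is contained in $sP$ for some $s\in F$, so
$L_YR_F=0$. By Lemma~\ref{lemma:nica},
$\psi(k_Ya_+)R_F=\psi(k_Y)L_YR_F\psi(a_+)=0$. Now
Lemma~\ref{lemma:estimate}(2) shows that \eqref{eq:lcm} fails.
\end{proof}

The next example shows that freeness cannot be omitted from
Theorem~\ref{theorem:lcm}.

\begin{example}\label{example:units}
Let $P$ be the monoid generated by $t$ and $u$ subject to $u^2=e$ and
$ut=t$. Its elements are the $t^nu^i$ with $n\in\NN$ and $i\in\{0,1\}$.
It is left-cancellative, its principal right ideals $t^nP$ form a chain,
and $P^*=\{e,u\}$. Let $S_0,S_1,\dots$ be isometries with orthogonal
ranges, and put $V:=1-2S_0S_0^*$. Since $V^2=1$ and $VS_k=\pm S_k$, the
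Hilbert spaces
\[
X_{t^nu^i}:=\clsp\{S_{k_1}\dotsm S_{k_n}V^i\}
\]
form a compactly-aligned product system over $P$ with $A=\CC$. The
inclusion maps define a Nica-covariant representation $\psi$. We have
$J_s=0$ for $s\notin P^*$, so \eqref{eq:lcm} reduces to the true
inequality $\abs\alpha\le\norm{\alpha+\beta V}$. But if $v\in X_u$ and
$s_0\in X_t$ correspond to $V$ and $S_0$, then $1-v-2s_0s_0^*$ lies in
$\ker\psi$ and has image $1$ under $\Phi$. So $\psi$ does not dominate
$l$.
\end{example}

\section{Product systems of Hilbert spaces}\label{section:hilbert}

From now on $A=\CC$ and every fiber is nonzero. We write $E$ in place of
$X$, and take representations to be unital and to act on nonzero Hilbert
spaces. When $P$ is right LCM, put
\[
P_E:=\{s\in P:1\in\Cc_s\}.
\]
Thus $J_s=\CC$ if $s\in P_E$, and $J_s=0$ otherwise. The set $P_E$
contains every $s$ with $\dim E_s<\infty$. If $E$ is compactly aligned,
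then by Lemma~\ref{lemma:aligned} it contains nothing else.

If $(G,P)$ is quasi-lattice ordered, then $L_s=\rho^\phi_s(1)$, and Nica
covariance is covariance in the sense of \cite{fowrae,fowler}. The
algebra $\cov(P,E)$ of \cite[Theorem~4.3]{fowrae} is generated by a
representation of $E$ which becomes covariant in some faithful
representation of $\cov(P,E)$, and every covariant $\phi$ integrates to
a representation $\phi_*$ of $\cov(P,E)$.

\begin{theorem}\label{theorem:hilbert}
Let $E$ be a product system over a quasi-lattice ordered group $(G,P)$.
A covariant representation $\phi$ dominates $l$ if and only if
\begin{equation}\label{eq:hilbert}
\prod_{s\in F}\bigl(1-\rho^\phi_s(1)\bigr)\ne0
\qquad\text{for every finite $F\subseteq P_E\setminus\{e\}$.}
\end{equation}
This condition characterizes the covariant representations for which
$\phi_*$ is injective if and only if $l_*$ is injective, and $l_*$ is
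injective whenever $(G,P)$ is controlled. If $E$ is compactly aligned,
then \eqref{eq:hilbert} is Fowler's condition \eqref{eq:fowler}.
\end{theorem}

\begin{proof}
The first and last assertions follow from Theorem~\ref{theorem:lcm} and
the description of $P_E$ above. If $l_*$ is injective, then $\phi$
dominates $l$ exactly when $\phi_*$ is injective. If it is not, then $l$
itself satisfies \eqref{eq:hilbert} without being faithful. When $(G,P)$
is controlled, apply Proposition~\ref{prop:amenable}(2) to a covariant
representation whose integrated form is faithful; this shows that $l_*$
is injective.
\end{proof}

Free products of totally-ordered amenable groups are controlled, and all
product systems over them are compactly aligned \cite[\S2]{fowler}, so
this contains \cite[Theorem~2.3]{fowler}. The next two examples show
that the set $P_E$ and the hypothesis on $l_*$ are both needed.

\begin{example}
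Consider the product system of \cite[Example~1.3]{fowler}. Here
$P=\NN^2$ and $E_{(m,n)}=\{(m,n)\}\times\Ee^{\otimes(m+n)}$, where $\Ee$
has orthonormal basis $e_0,e_1,\dots$, and multiplication is the tensor
product. Isometries $S_k$ with $\sum S_kS_k^*=1$ give a covariant
representation $\phi$ which sends both $((1,0),e_k)$ and $((0,1),e_k)$
to $S_k$. It satisfies \eqref{eq:fowler} vacuously, but does not
dominate $l$. Theorem~\ref{theorem:hilbert} detects this. If
$x=((1,0),e_0)$, $y=((0,1),e_0)$ and $w=x^*y$, then $l(w)$ maps
$((1,0),\eta)$ to $((0,1),\eta)$, so $w^*w\in K_{(1,0)+P}$ acts as the
identity on $E_{(1,0)}$. Hence $(1,0)\in P_E$, whereas
$\rho^\phi_{(1,0)}(1)=1$.
\end{example}

\begin{example}\label{example:amenable}
Let $(G,P)$ be a countable totally-ordered group which is not amenable,
such as a free group of rank two. Fix a unit vector $\xi\in\ell^2$, and
let $E$ be the von Neumann product system of \cite[\S1]{fowler}, whose
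fibers are the tensor products $E_s=\bigotimes_{P\setminus sP}\ell^2$
along $\xi$. It is compactly aligned, $\dim E_s=\infty$ for $s\ne e$,
and every representation is covariant. For
$\Hh:=\bigotimes_P\ell^2$, the decomposition
$P=(P\setminus sP)\sqcup sP$ gives a unitary $E_s\otimes\Hh\to\Hh$, and
these unitaries define a representation $\phi$ on $\Hh$. Let $v_s\in E_s$
be the tensor product of copies of $\xi$. The isometries $\phi(v_s)$
have a common fixed vector, so
$\norm{\sum_{s\in S}\phi(v_s)}=\abs S$ for every finite $S\subseteq P$.

Choose $S$ to contain $e$ and to generate a nonamenable subgroup, and
let $\Lambda$ be the left regular representation of $G$. Since $l(v_s)$
maps $E_r$ isometrically into $E_{sr}$, the triangle inequality in each
fiber and Kesten's criterion \cite{kesten} give
\[
\Bigl\lVert\sum_{s\in S}l(v_s)\Bigr\rVert
\le\Bigl\lVert\sum_{s\in S}\Lambda_s\Bigr\rVert<\abs S.
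\]
So $l_*$ is not injective, although $l$ satisfies \eqref{eq:fowler}, and
$\cov(P,E)$ is not simple. Thus the conclusion of
\cite[Scholium~2.9]{fowler} holds for all $E$ only if $G$ is amenable.
\end{example}

Proposition~\ref{prop:key} also settles the question of simplicity. The
next result extends \cite[Corollaries~2.2 and~2.8]{fowler}. For the
trivial product system, compare \cite{laca} and \cite{lacaseh}.

\begin{cor}\label{cor:simple}
Let $E$ be a product system of Hilbert spaces over a left-cancellative
monoid $P\ne\{e\}$ with $P^*=\{e\}$. The following are equivalent:

\textup{(1)} $\Tr$ is simple;

\textup{(2)} $\Tr$ is simple and purely infinite;

\textup{(3)} for each $Z\in\Zz$ with $Q_Z\in l(\Dd)$, there exists
$t\in P$ with $tP\cap Z=\emptyset$.

\noindent If $P$ is right LCM, they are also equivalent to

\textup{(4)} for each finite $F\subseteq P_E\setminus\{e\}$, there
exists $t\in P$ such that $tP\cap sP=\emptyset$ for all $s\in F$.
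\end{cor}

\begin{proof}
Clearly (2) implies (1). Also (3) implies (4), because
$Q_{sP}\in l(\Dd)$ for $s\in P_E$.

Suppose (3) or (4) holds, and let $b\in\Tt$ be positive with $l(b)\ne0$.
Proposition~\ref{prop:key} gives $c=a+\sum_Yk_Y\le z^*bz$, where now $a$
is a strictly positive scalar. Put $Z:=\bigcup\Yy$. By \eqref{eq:gap},
$Q_Z\in l(\Dd)$. If $P$ is right LCM, the proof of
Theorem~\ref{theorem:lcm} shows that $Z=\bigcup_{s\in F}sP$ for a finite
$F\subseteq P_E\setminus\{e\}$. In either case there exists $t$ with
$tP\cap Z=\emptyset$. For a unit vector $y\in E_t$ we have $l(k_Yy)=0$
for all $Y\in\Yy$, so
\[
l\bigl((zy)^*b(zy)\bigr)\ge l(y^*cy)=a1.
\]
Hence $v^*l(b)v=1$ for some $v\in\Tr$. Since $\Tr$ contains a nonunitary
isometry, it is not $\CC$, and (2) follows \cite[\S1]{cun2}.

Finally, suppose that (3) fails for $Z$. Given $p\in P$ and $h\in\Ii$,
we claim that there exists $r\in pP$ such that $h$ maps $rP\cap\dom h$
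into $Z$. If $pP\cap\dom h=\emptyset$, take $r=p$. Otherwise choose
$p'\in pP\cap\dom h$. Since $Z$ meets $h(p')P$, there exists $q$ with
$h(p')q\in Z$, and we take $r=p'q$.

Applying the claim repeatedly, for any words $w_1,\dots,w_n$ we find
$r\in P$ such that $Q_{P\setminus Z}l(w_j)E_r=0$ for every $j$. Thus no
finite sum $\sum_jb_jQ_{P\setminus Z}l(w_j)$ with $b_j\in\Tr$ is
invertible. These sums are dense in the ideal generated by the nonzero
projection $Q_{P\setminus Z}\in\Tr$. That ideal is therefore proper, and
(1) fails.
\end{proof}

Condition (4) holds trivially when $P_E=\{e\}$. Combining this with
Theorem~\ref{theorem:hilbert} extends the simplicity theorems of Dinh
\cite{dinh} and Fowler \cite[Scholium~2.9]{fowler} from total orders to
all quasi-lattice orders.

\begin{scholium}
Let $(G,P)$ be a quasi-lattice ordered group with $P\ne\{e\}$, and let
$E$ be a compactly-aligned product system over $P$ with
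$\dim E_s=\infty$ for all $s\ne e$. Then $\Tr$ is simple and purely
infinite. If $(G,P)$ is controlled, and in particular if $G$ is
amenable, then so is $\cov(P,E)$.
\end{scholium}

\end{document}
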